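# Exact Berry-phase law for the disorder-induced spreading of flat-band wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-disorder spreading of flat-band wave packets in the two-dimensional $\alpha$–$T_3$ model with correlated Gaussian disorder of strength $W$. The result holds to all orders in $\tau=Wt$ and for every correlation length. The mean displacement stays bounded as $W\to0$, while the mean-square displacement diverges as $\ln(1/W)$. We derive the exact coefficient of this logarithm and its dependence on the Berry phase $\gamma$. When only one rim sublattice is disordered, we sum the flat-band contribution in closed form. It saturates at $2(1\pm\gamma/\pi)$, whatever the packet and the correlations. We also obtain the coefficient of the logarithm in the broadened Kubo–Greenwood conductivity, with all crossing diagrams and vertex corrections included. It never exceeds $e^2/\pi^2\hbar$, and it attains this value at the band centre of the dice lattice.

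*Introduction.*—Destructive interference can remove the dispersion of a band and confine its states to a few sites [1,2]. Such states have been prepared in photonic lattices [3]. Disorder spoils the interference and can set them in motion. For the one-dimensional cross-stitch lattice, the early stage of this process is described by a disorder-dressed master equation [4].

The $\alpha$–$T_3$ model is a natural setting for the same question in two dimensions. Its flat band touches two Dirac cones, and $\alpha$ tunes their Berry phase without changing the spectrum [5,6]. Li *et al.* [7] simulated wave packets on $\alpha$–$T_3$ nanotubes with correlated disorder. They found motion for $\alpha\ne0$ but not for $\alpha=0$, and attributed it to the Berry phase. They left the analytical theory open.

Several later and related works address parts of this problem. For isolated flat bands, Born and ladder approximations give a diffusion constant proportional to $W$ times the integrated quantum metric [8–10]. These approximations are uncontrolled, because the projected Hamiltonian has no small parameter. Moreover, the integrated metric is infinite in the $\alpha$–$T_3$ model. For touching bands, Chalker *et al.* [11] showed that projected disorder produces power-law hopping. A logarithmic conductivity was found by Vigh *et al.* [12] in the self-consistent Born approximation (SCBA), and by Bouzerar and Mayou [13] with a phenomenological broadening.

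In this work we use the divergence of the metric as the control parameter. Diagrams that connect the two sides of a singular velocity vertex carry no logarithm, and all the others can be summed. This gives an exact spreading law, a closed-form Berry-phase signature, and a conductivity formula beyond the SCBA. Complete proofs are in the Supplemental Material.

*2D model.*—We set $\hbar$, the hopping and the Bravais lattice constant to one. The primitive vectors $\mathbf a_{1,2}$ enclose $60^\circ$, the cell area is $A_c$, and $\int dk$ is the Brillouin-zone average. In the sublattice basis $(A,B,C)$,

$$
H_0(k)=\begin{pmatrix}0&cf&0\\ c\bar f&0&sf\\0&s\bar f&0\end{pmatrix},\qquad f=1+e^{ik\cdot \mathbf a_1}+e^{ik\cdot \mathbf a_2}=|f|e^{i\theta},
\tag{1}
$$

where $c=\cos\varphi$, $s=\sin\varphi$ and $\alpha=\tan\varphi\in[0,1]$. We call $A$ and $C$ the rim sublattices. Define

$$
u=(se^{i\theta},0,-ce^{-i\theta})^T,\qquad w=(ce^{i\theta},0,se^{-i\theta})^T .
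\tag{2}
$$

The flat band has projector $P(k)=|u\rangle\langle u|$. The other eigenvectors are $e_\pm=(w\pm e_B)/\sqrt2$, with energies $\pm|f|$. The bands touch at the two zeros $\pm K$ of $f$. The Berry phase of the cones has magnitude $\gamma=\pi\cos2\varphi$ [5,6], so $\sin^22\varphi=1-\gamma^2/\pi^2$.

The initial state is a normalized flat-band state $\hat\psi_0(k)=\chi(k)u(k)$, with continuous momentum distribution $n=|\chi|^2$. With $X$ the cell position and $\mathbb E$ the disorder average, we study

$$
M(t)=\mathbb E\,\|(X(t)-X)\psi_0\|^2 .
\tag{3}
$$

For a packet of finite width, $\sqrt M$ differs from the root-mean-square radius by at most $\|X\psi_0\|$. Using site positions instead of cell positions also changes $\sqrt M$ by a bounded amount.

*Correlated disorder.*—Let $H=H_0+WV$. The on-site energies $V_\sigma(x)$, $\sigma=A,B,C$, form a centred stationary Gaussian field with absolutely summable covariance. Correlations between sublattices are allowed. We write $C_\sigma(x)$ for the covariance on sublattice $\sigma$ and $G_\sigma(q)$ for its Fourier transform. Ref. [7] uses independent sublattices with $C_\sigma(x)=C_0e^{-|x|^2/\ell^2}$.

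We average in the augmented space $\mathfrak h=L^2(\Omega;\mathbb C^3)$ of spinor-valued functions of the disorder [14]. On waves $e^{ik\cdot x}\xi(\omega_x)$, where $\omega_x$ is the realization shifted by $x$, the Hamiltonian acts on $\xi\in\mathfrak h$ as

$$
H^k=H_0(k+\hat p)+WV(0).
\tag{4}
$$

Here $\hat p$ generates the shifts. For Gaussian disorder, $\mathfrak h$ is a boson Fock space and $V(0)$, written $V$ below, is a field operator [15]. The projector $\Pi$ onto the vacuum sector $\mathbb C^3$ is the disorder average. The total momentum $\hat p$ vanishes on this sector and has absolutely continuous spectrum on its complement.

Let $k$ approach a Dirac point $K$ along a ray. Then $u(k)$ and $w(k)$ converge to vacuum vectors, again called $u$ and $w$. The projector $P(k+\hat p)$ converges strongly to

$$
P_D=|u\rangle\langle u|+P',\qquad P'=P(K+\hat p)(1-\Pi).
$$

We set

$$
h=P_DVP_D,\qquad y=P_DVw,\qquad \Psi_D=n(K+\hat p)^{1/2}P_D .
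\tag{5}
$$

The bracket $\langle\cdot\rangle_D$ denotes the average over the direction of the ray and over both Dirac points.

*Spreading law.*—Our main result is the following.

**Theorem 1.** *Fix $\tau>0$ and let $W\to0$. The mean displacement $\mathbb E\langle\psi_0|X(\tau/W)-X|\psi_0\rangle$ remains bounded, and*

$$
M(\tau/W)=\frac{A_c}{\pi}\Big(1-\frac{\gamma^2}{\pi^2}\Big)\Big[\kappa\tau^2+\Phi(\tau)+\langle n(K)\rangle_D\Big]\ln\frac1W+o\Big(\ln\frac1W\Big).
\tag{6}
$$

*The coefficients are*

$$
\kappa=\frac14\Big\langle\int dq\,n(K+q)\,[G_A(q)+G_C(q)]\Big\rangle_D,\qquad \Phi(\tau)=\big\langle\|\mathcal K_\tau\Psi_D\|_{\rm HS}^2\big\rangle_D,
\tag{7}
$$

*where HS denotes the Hilbert–Schmidt norm and*

$$
\mathcal K_\tau=|w\rangle\langle u|e^{-i\tau h}-i\int_0^\tau d\tau'\,e^{-i(\tau-\tau')h}\big(|y\rangle\langle u|-|u\rangle\langle y|\big)e^{-i\tau' h}.
\tag{8}
$$

The term $\kappa\tau^2$ comes from cone waves that are radiated when the disorder is switched on and then travel ballistically. The term $\Phi$ comes from the dynamics projected on the flat band. Its Wick expansion converges for every $\tau$.

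The last term in Eq. (6) vanishes for absolutely summable $\psi_0$ when $\alpha>0$. Indeed, $\hat\psi_0(K)$ is then parallel to $u$ for every direction of approach, and hence zero. For such packets, expanding Eq. (8) gives

$$
\Phi(\tau)=\tau^2\Big\langle\int dq\,n(K+q)\,[s^2G_A(q)+c^2G_C(q)]\Big\rangle_D+O(\tau^4).
\tag{9}
$$

In the ensemble of Ref. [7], $G_A=G_C>0$ everywhere, so $\kappa>0$. Every flat-band packet is therefore mobilized for every $\alpha>0$. At $\alpha=0$ the $C$ sites decouple and $M\equiv0$. For summable packets, the bracket in Eq. (6) crosses over from $3\kappa\tau^2$ at small $\tau$ to $\kappa\tau^2+O(\tau)$ at large $\tau$, by Eq. (15) below. On average, the mobilization is a spreading and not a shift. Disorder on the $B$ sites does not affect the leading term.

*Berry-phase plateau.*—The series for $\Phi$ can be summed when one rim sublattice is clean. Let $r(x)=\int dk\,n(k)e^{ik\cdot x}$ be the autocorrelation of the packet.

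**Theorem 2.** *Let $\alpha>0$, let $\psi_0$ be absolutely summable, and let $V_C=0$. Then*

$$
\Big(1-\frac{\gamma^2}{\pi^2}\Big)\Phi(\tau)=2\Big(1+\frac\gamma\pi\Big)\sum_x r(x)\cos(K\cdot x)\,e^{-s^4\tau^2[C_A(0)-C_A(x)]}.
\tag{10}
$$

*If $C_A(0)>0$, this tends to $2(1+\gamma/\pi)$ as $\tau\to\infty$. For $V_A=0$ the same statements hold with $\gamma\to-\gamma$, $s\to c$ and $A\to C$.*

The plateaus do not depend on the packet, the disorder amplitude or the correlation length. The difference of the two plateaus divided by their sum equals $\gamma/\pi$.

As an example, take one compact localized state, $n=|f|^2/3$, and $C_A(x)=C_0e^{-|x|^2/\ell^2}$. With $\epsilon=C_0(1-e^{-1/\ell^2})$,

$$
\lim_{W\to0}\frac{M(\tau/W)}{\ln(1/W)}=\frac{A_c}{\pi}\Big[\Big(1-\frac{\gamma^2}{\pi^2}\Big)\frac{\epsilon\tau^2}{4}+2\Big(1+\frac\gamma\pi\Big)\big(1-e^{-s^4\epsilon\tau^2}\big)\Big].
\tag{11}
$$

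As $\alpha\to0$ the plateau rises to $4$, while the time needed to reach it diverges as $\alpha^{-2}$. The limits $\alpha\to0$ and $\tau\to\infty$ therefore do not commute, which no finite order in $Wt$ can show.

*Conductivity and diffusion.*—We now allow disorder on all sublattices and assume that its law is invariant under $120^\circ$ rotations of the lattice. For $z=E+i\eta$ with $\eta>0$, define

$$
\Sigma(z)=\Pi VP'(z-P'VP')^{-1}P'V\Pi={\rm diag}(\Sigma_A,0,\Sigma_C).
$$

This is the exact self-energy of the projected problem at $K$. Its diagonal form is proved in Sec. S5. Put $Z_A=s^2(z-\Sigma_A)$, $Z_C=c^2(z-\Sigma_C)$ and

$$
T(z)=\frac{4\,{\rm Im}Z_A\,{\rm Im}Z_C}{|Z_A+Z_C|^2}\le1 .
\tag{12}
$$

Let $\sigma(z)$ be the longitudinal Kubo–Greenwood conductivity per spin, at Fermi energy $WE$ and with broadening $W\eta$.

**Theorem 3.** *Let $\alpha>0$.*

*(a) For fixed $z$ and $W\to0$,*

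$$
\sigma(z)=\frac{e^2}{\pi^2\hbar}\,T(z)\ln\frac1W+o\Big(\ln\frac1W\Big).
\tag{13}
$$

*(b) Suppose that $\alpha=1$ and that the law of the disorder is also invariant under the inversion exchanging $A$ and $C$. Then $T(i\eta)=1$ for every $\eta>0$.*

*(c) Let $\Delta^2=s^4C_A(0)+c^4C_C(0)$, and let $\Phi_1$ be $\Phi$ for $n\equiv1$. Then*

$$
2\eta\int_0^\infty d\tau\,e^{-2\eta\tau}\sin^22\varphi\,[\Phi_1(\tau)+1]=\frac{2}{\pi\eta}\int dE\,T(E+i\eta)\le2+\frac{2\Delta}{\eta}.
\tag{14}
$$

*For every packet, the flat-band term grows at most diffusively:*

$$
\sin^22\varphi\;\Phi(\tau)\le 8\mathrm e\,(\max n)\,(1+2\Delta\tau).
\tag{15}
$$

Equation (12) has the form of a transmission coefficient between two impedances, one for each rim sublattice. At the band centre of the dice lattice they are matched. The coefficient in Eq. (13) is then independent of the correlations and of $\eta$. Equation (14) is an exact Einstein relation between spreading and conductivity.

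For $\alpha=1$, inserting a semicircular SCBA self-energy in Eq. (12) gives $T(E+i0)=1-E^2/E_c^2$. This is the bare-bubble profile of Fu *et al.* [10], with the metric integral cut off at momentum $W$. Equation (13) is the exact form of that estimate for the gapless band. Ref. [12] concerns the opposite order of limits, with $\eta\to0$ first. There the much smaller self-energy of the $B$ sites lowers the infrared cutoff, so the prefactors should not be identified.

*Conclusion.*—The Berry-phase control of flat-band mobilization proposed in Ref. [7] is an exact law at weak disorder. It is given by Eq. (6) for all times of order $1/W$, and it becomes elementary in Eqs. (10) and (11). The same method fixes the logarithmic conductivity without the Born or ladder approximation.

The theorems concern the infinite lattice, true flat-band initial states, and the limit $W\to0$ at fixed $\tau$ or $\eta$. They do not cover the strong-disorder nanotube simulations of Ref. [7], or the limit $t\to\infty$ at fixed $W$. We have also not proved that $\int T\,dE$ stays positive as $\eta\to0$ when both rim sublattices are disordered.

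## Supplemental Material

### S1. Preliminaries

Put $\mathcal H=H_0/W+V$ and $U_\tau=e^{-i\tau\mathcal H}$. Constants $C$ and $O(1)$ terms may depend on $\tau$, $z$, $n$ and the covariance, but not on $W$.

We use the standard calculus of covariant random operators [16]. The averaged trace per cell ${\rm Tr}_c$ is cyclic. The norm $\|B\|_2^2={\rm Tr}_cB^\dagger B$ obeys $\|YBZ\|_2\le\|Y\|\|B\|_2\|Z\|$. We write $\nabla B=-i[X,B]$, and norms of vectors include the sum over both components.

A *multiplier* is a nonrandom translation-invariant operator $m(k)$. On multipliers, $\nabla$ is the $k$-gradient. A covariant operator $B$ acts on $\mathfrak h$ as $B^k$, with $m^k=m(k+\hat p)$, and $\mathbb EB$ is the multiplier $\Pi B^k\Pi$. Setting $\Psi(k)=n(k)^{1/2}P(k)$, we therefore have

$$
M(\tau/W)=\|(\nabla U_\tau)\Psi\|_2^2,\qquad \mathbb E\langle\psi_0|X(\tau/W)-X|\psi_0\rangle=i\,{\rm Tr}_c[\Psi U_\tau^\dagger(\nabla U_\tau)\Psi].
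\tag{S1}
$$

A *word* is a finite product of factors $V$, propagators $U_\tau$ with bounded $\tau$, and multipliers bounded uniformly in $W$.

Multipliers conserve the boson number $N$, and $\|V\xi\|\le C\sqrt{N+1}\,\|\xi\|$ on $N$-boson vectors. Expand $U_\tau$ in powers of $V$ about the unitary $e^{-i\tau H_0/W}$. On a unit $N$-boson vector, the $j$th term is bounded by $(C|\tau|)^j\sqrt{(N+j)!}/j!$, uniformly in $W$ and $k$. Words are thus given by absolutely convergent series on vectors of finite boson number. This justifies the algebra below and allows limits to be taken term by term.

Near a Dirac point, write $k=K+q$ and $\rho=|q|$. Then $f=\lambda(q_x\pm iq_y)+O(\rho^2)$ with a complex constant $\lambda\neq0$. Hence

$$
|\nabla\theta|^2=\rho^{-2}+O(\rho^{-1}),\quad |\nabla\ln|f||^2=\rho^{-2}+O(\rho^{-1}),\quad \nabla\theta\cdot\nabla\ln|f|=O(\rho^{-1}).
\tag{S2}
$$

### S2. Two lemmas

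**Lemma 1 (factorization).** *Let $B=\sum_jY_jm_jZ_j$ be a finite sum, or an integral over a bounded range of times. Suppose that $Y_j,Z_j$ are words, and that $m_j$ are multipliers, bounded for each $W$, with $\int dk\,\|m_j(k)\|\le C$. Then ${\rm Tr}_cB=O(1)$ and*

$$
\|B\|_2^2=\int dk\,\|\Xi^k\|_{\rm HS}^2+O(1),\qquad \Xi^k=\sum_jY_j^k\,m_j(k)\Pi\,Z_j^k .
\tag{S3}
$$

*Proof.* The first claim follows from ${\rm Tr}_c[YmZ]=\int dk\,{\rm tr}[m\,\mathbb E(ZY)]$, since the average of a word is a bounded multiplier.

By cyclicity, each term of $\|B\|_2^2$ has the form ${\rm Tr}_c[m_i^\dagger L\,m_jL']$, with $L=Y_i^\dagger Y_j$ and $L'=Z_jZ_i^\dagger$. Expand the propagators and apply Wick's theorem. The pairings with no line between $L$ and $L'$ sum to $\int dk\,{\rm tr}[m_i^\dagger(\mathbb EL)m_j(\mathbb EL')]$. Summed over $i$ and $j$, this is the integral in Eq. (S3).

In any other pairing, $m_i$ and $m_j$ are evaluated at momenta $k$ and $k'$ that differ by the total momentum of the connecting lines. Use $k'$ as an integration variable in place of one of these line momenta. The spectral densities are bounded and the free propagators are unitary. At fixed times, a pairing with $l$ lines is therefore bounded by $C^l\int dk\,\|m_i\|\int dk'\,\|m_j\|$.

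There are $(2l-1)!!$ pairings. If the words contain $l_0$ explicit factors $V$, the ordered time integrals contribute at most $C^{2l-l_0}/(2l-l_0)!$. The sum over $l$ converges uniformly in $W$. ∎

**Lemma 2 (limit at the Dirac point).** *Let $k$ approach $K$ along a ray, with $\rho=W^\beta$, $0<\beta<1$ and $W\to0$. For $\xi\in\mathfrak h$ of finite boson number,*

$$
U^k_\tau P^k\xi\to e^{-i\tau h}P_D\xi,\qquad P^kU^k_\tau\xi\to e^{-i\tau h}P_D\xi,
\tag{S4}
$$

$$
\int_0^\tau U^k_{\tau'}\xi\,d\tau'\to\int_0^\tau e^{-i\tau'h}P_D\xi\,d\tau',
\tag{S5}
$$

$$
U^k_\tau e_\pm-e^{\mp i\tau|f(k)|/W}e_\pm\to0 .
\tag{S6}
$$

*The convergence is in norm and uniform for bounded real $\tau$. It persists when $V$ is applied.*

*Proof.* For $\varepsilon\in\{0,\pm|f(k)|\}$, put $\mathcal A=(H_0(k+\hat p)-\varepsilon)/W$ and $I(\tau)=\int_0^\tau e^{i\tau'\varepsilon/W}U^k_{\tau'}\xi\,d\tau'$. Duhamel's formula gives

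$$
I(\tau)=\int_0^\tau e^{-i\tau'\mathcal A}\xi\,d\tau'-i\int_0^\tau e^{-i(\tau-\tau')\mathcal A}\,VI(\tau')\,d\tau' .
\tag{S7}
$$

Take first $\varepsilon=0$. Then $\mathcal A$ vanishes on the range of $P^k$, and its other two eigenvalues diverge. They do so on the vacuum sector because $\rho/W\to\infty$. They do so on its complement because $f(K+p)\neq0$ for almost every $p$.

Dominated convergence in $p$ and approximation by step functions now give

$$
\int_0^\tau e^{-i(\tau-\tau')\mathcal A}\zeta(\tau')\,d\tau'\to\int_0^\tau P_D\zeta(\tau')\,d\tau'
$$

for continuous $\zeta$, uniformly for bounded $\tau$. By induction, each term of the iterated Eq. (S7) converges to the same term with $e^{-i\tau\mathcal A}$ replaced by $P_D$. This proves Eq. (S5). The bounds of Sec. S1 allow one further factor $V$.

Equation (S4) follows from Eq. (S5) and the identities

$$
U^k_\tau P^k=P^k-i\int_0^\tau U^k_{\tau'}VP^k\,d\tau',\qquad P^kU^k_\tau=P^k-iP^kV\int_0^\tau U^k_{\tau'}\,d\tau' .
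$$

Now take $\varepsilon=\pm|f(k)|$ and the one-boson vector $\xi=Ve_\pm$. All three eigenvalues of $\mathcal A$ diverge for almost every $p$. The first term of Eq. (S7) therefore tends to zero, and so does every iterate. Since $e^{i\tau\varepsilon/W}U^k_\tau e_\pm=e_\pm-iI(\tau)$, Eq. (S6) follows. ∎

### S3. Proof of Theorem 1

*Step 1: removing the factor $1/W$.* With $v=\nabla H_0$,

$$
\nabla U_\tau=-\frac iW\int_0^\tau U_{\tau-\tau'}\,v\,U_{\tau'}\,d\tau' .
$$

The part of $v$ supported in the two disks $\rho<W$ has $\|\cdot\|_2$ norm $O(W)$. It contributes $O(1)$ to $\nabla U_\tau$.

Outside the disks, put $Q=1-P$ and define

$$
m_1=-(\nabla P)P=-i\sin2\varphi\,\nabla\theta\,|w\rangle\langle u|,\qquad m_2=vH_0^{-1}Q .
\tag{S8}
$$

Set both to zero inside the disks. Differentiating $H_0P=PH_0=0$ gives, outside the disks,

$$
v=H_0m_1+m_2H_0,\qquad Pm_2=m_1^\dagger .
$$

Also $m_2u=0$ and $\langle e_\pm|m_2|e_\pm\rangle=\nabla\ln|f|$. Both multipliers are bounded by $C/\rho$, which is integrable in two dimensions.

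Substitute $H_0/W=\mathcal H-V$ and use $\mathcal H\Psi=V\Psi$. Integrating the term containing $\mathcal Hm_1$ by parts gives

$$
\begin{aligned}
(\nabla U_\tau)\Psi={}&U_\tau m_1\Psi-m_1U_\tau\Psi+i\int_0^\tau U_{\tau-\tau'}(Vm_1+m_2V)U_{\tau'}\Psi\,d\tau'\\
&-i\int_0^\tau U_{\tau-\tau'}(m_1+m_2)U_{\tau'}V\Psi\,d\tau'+O(1).
\end{aligned}
\tag{S9}
$$

The error is measured in $\|\cdot\|_2$. Lemma 1 applies to the explicit terms. Its first claim and Eq. (S1) show that the mean displacement is bounded. Its second claim tells us to evaluate Eq. (S9) in $\mathfrak h$, with $m_j$ replaced by $m_j(k)\Pi$.

*Step 2: the limit of $\Xi^k$.* Take the limit of Lemma 2. All equalities in this step hold up to $o(1/\rho)$ in the Hilbert–Schmidt norm. Let $F=e^{-i\tau H_0(k)/W}$, acting on the vacuum sector.

By Eq. (S6), the first term of Eq. (S9) equals

$$
-i\sin2\varphi\,\nabla\theta\,n(K)^{1/2}F|w\rangle\langle u| .
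$$

In the second and third terms, the factors to the right of $m_j(k)$ are adjoints of vectors $\Psi^kU^k_{-\tau'}\xi$, where $\xi$ has at most one boson. These converge uniformly by Eq. (S4). Approximate their limits by step functions of $\tau'$ and apply Eq. (S5) to the left factors. Using $Pm_2=m_1^\dagger$ and Eq. (S8), the two terms sum to

$$
i\sin2\varphi\,\nabla\theta\,\mathcal K_\tau\Psi_D .
$$

In the last term, expand $m_1+m_2$ in the basis $u,e_+,e_-$. Both propagators act on these vacuum vectors, so Eqs. (S4) and (S6) apply. Off-diagonal elements acquire a phase with frequency at least $|f(k)|/W\to\infty$, and their $\tau'$ integral vanishes. The diagonal elements are $0$, $\nabla\ln|f|$ and $\nabla\ln|f|$. Since $V\Psi$ has no $B$ component, this term equals $-i\tau\nabla\ln|f|\,F|w\rangle\langle w|V\Psi_D$.

Altogether,

$$
\Xi^k=i\sin2\varphi\,\nabla\theta\,\big[\mathcal K_\tau\Psi_D-n(K)^{1/2}F|w\rangle\langle u|\big]-i\tau\nabla\ln|f|\,F|w\rangle\langle w|V\Psi_D .
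\tag{S10}
$$

*Step 3: integration over $k$.* By Eq. (S2), the two terms of Eq. (S10) are orthogonal to leading order. The vector $Fw$ is orthogonal to the range of $P_D$, and $\langle w|F|w\rangle=\cos(\tau|f|/W)$. Thus

$$
\begin{aligned}
\rho^2\|\Xi^k\|^2_{\rm HS}={}&\sin^22\varphi\,\big[\|\mathcal K_\tau\Psi_D\|_{\rm HS}^2+n(K)\big]+\tau^2\|\Psi_DVw\|^2\\
&-2\sin^22\varphi\;n(K)\,{\rm Re}\langle u|e^{-i\tau h}|u\rangle\cos(\tau|f(k)|/W)+o(1).
\end{aligned}
\tag{S11}
$$

The cosine has a bounded integral against $d\rho/\rho$ on $\rho>W$. This follows by integration by parts, since $\tau>0$ and $\partial_\rho|f|$ is bounded below near $K$.

The left side of Eq. (S11) is uniformly bounded by Sec. S1, and the region away from the Dirac points contributes $O(1)$. For $\rho=W^\beta$ and polar angle $\vartheta$, the measure is

$$
\frac{dk}{\rho^2}=\frac{A_c}{4\pi^2}\,\ln\frac1W\;d\beta\,d\vartheta .
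$$

Apply dominated convergence on $0<\beta<1$ and sum over both Dirac points. This gives $(A_c/\pi)\ln(1/W)$ times the $\langle\cdot\rangle_D$ average of the first line of Eq. (S11).

Finally, by Eq. (2),

$$
\langle u(K+q)|V|w\rangle=sc\,(V_Ae^{i\delta}-V_Ce^{-i\delta}),
$$

where $\delta$ is the limiting value of $\theta$ on the ray minus $\theta(K+q)$. The angular average removes the $A$–$C$ cross term. Therefore $\langle\|\Psi_DVw\|^2\rangle_D=4s^2c^2\kappa$. The $O(1)$ error in Eq. (S9) changes $M$ by $O(\sqrt{\ln(1/W)})$, and Eq. (6) follows. ∎

### S4. Proof of Theorem 2

If $V_C=0$, Eq. (2) gives $Vw=(c/s)Vu$, so $y=(c/s)hu$. The integrand in Eq. (8) is then a total derivative, and

$$
\mathcal K_\tau=\Big(|w\rangle-\frac cs|u\rangle\Big)\langle u|e^{-i\tau h}+\frac cs\,e^{-i\tau h}|u\rangle\langle u| .
$$

Since $n(K)=0$, we have $\langle u|\Psi_D=0$. Hence

$$
\|\mathcal K_\tau\Psi_D\|^2_{\rm HS}=s^{-2}\,\|\Psi_De^{i\tau h}u\|^2 .
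$$

Taking the $A$ component and dividing by $s$ maps the range of $P_D$ unitarily onto $L^2(\Omega)$. Under this map $h$ becomes multiplication by $s^2V_A(0)$, and $u$ becomes a constant phase. Inserting $n(k)=\sum_xr(x)e^{-ik\cdot x}$ gives

$$
\|\Psi_De^{i\tau h}u\|^2=\sum_xr(x)e^{-iK\cdot x}\;\mathbb E\,e^{-i\tau s^2[V_A(0)-V_A(-x)]} .
$$

The Gaussian average equals $e^{-s^4\tau^2[C_A(0)-C_A(x)]}$. Averaging over $\pm K$ and using $\sin^22\varphi/s^2=4c^2=2(1+\gamma/\pi)$ proves Eq. (10).

If $C_A(x)=C_A(0)>0$ for some $x\ne0$, the field would be periodic along $x$, which contradicts summability. Only the term $r(0)=1$ therefore survives as $\tau\to\infty$. For $V_A=0$ one has $y=-(s/c)hu$, and the proof is the same. ∎

For Eq. (11), note that $r(x)=1/3$ and $\cos(K\cdot x)=-1/2$ on the six nearest cells, while $r$ vanishes farther out.

### S5. Proof of Theorem 3

*Symmetry.* The $B$ row and column of $\Sigma$ vanish, because $P'$ has no $B$ component. A $120^\circ$ rotation about an $A$ site maps $K$ to an equivalent point. It acts unitarily on $\mathfrak h$ and commutes with $V$, $\Pi$ and $P'$. On the vacuum sector it multiplies $e_A$ and $e_C$ by different cube roots of unity. Hence $\Sigma$ is diagonal. Complex conjugation shows that $\Sigma_A$ and $\Sigma_C$ are the same at both Dirac points.

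*A Gram determinant.* Put

$$
\mathcal G(z)=P_D(z-h)^{-1}P_D,\qquad g_1=\mathcal Gu,\qquad g_2=w+\mathcal Gy,\qquad Z=Z_A+Z_C .
$$

The matrix elements of $\Sigma$ are $\Sigma_{uu}=s^2\Sigma_A+c^2\Sigma_C=z-Z$ and $\Sigma_{uw}=\Sigma_{wu}=sc(\Sigma_A-\Sigma_C)$.

The vector $\xi=\lambda_1g_1+\lambda_2g_2$ solves $zP_D\xi-P_DV\xi=\lambda_1u$. Separating the vacuum part $\xi_0=\Pi\xi$ gives

$$
\xi_0=\frac{\lambda_1+\lambda_2\Sigma_{uw}}{Z}\,u+\lambda_2w,\qquad \xi-\xi_0=(z-P'VP')^{-1}P'V\xi_0 .
$$

It follows that $\|\xi\|^2=\langle\xi_0|{\rm Im}(z-\Sigma)|\xi_0\rangle/\eta$. The map from $(\lambda_1,\lambda_2)$ to the $(u,w)$ components of $\xi_0$ has determinant $1/Z$. The Gram matrix $\Gamma_{ij}=\langle g_i|g_j\rangle$ therefore satisfies

$$
\det\Gamma=\frac{{\rm Im}(z-\Sigma_A)\,{\rm Im}(z-\Sigma_C)}{\eta^2|Z|^2}=\frac{T(z)}{\eta^2\sin^22\varphi}.
\tag{S12}
$$

The same solution shows that $\langle u|\mathcal G|y\rangle=\langle y|\mathcal G|u\rangle=\Sigma_{uw}/Z$. By the resolvent identity, $\Gamma_{12}=-{\rm Im}(\Sigma_{uw}/Z)/\eta$ is real. Since $\mathcal G$ is normal, the vectors $\tilde g_i=g_i(\bar z)$ have the same Gram matrix. Consequently,

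$$
\mathcal L(z)=|g_2\rangle\langle\tilde g_1|-|g_1\rangle\langle\tilde g_2|\qquad\text{obeys}\qquad\|\mathcal L\|_{\rm HS}^2=2\det\Gamma .
\tag{S13}
$$

*Part (a).* Let $G=(Wz-H)^{-1}$ and $R=WG=(z-\mathcal H)^{-1}$. The Kubo–Greenwood formula reads

$$
\sigma=\frac{e^2}{2\pi A_c}\sum_{\mu=x,y}{\rm Tr}_c[v_\mu\,{\rm Im}G\,v_\mu\,{\rm Im}G]=\frac{e^2\eta^2}{2\pi A_c}\,\|\nabla R\|_2^2 ,
$$

where $\nabla R=RvR/W$. Using site positions changes $\|\nabla R\|_2$ only by $O(1)$. Splitting $v$ as in Sec. S3 gives

$$
\nabla R=(zR-1-RV)\,m_1R+R\,m_2\,(zR-1-VR)+O(1).
\tag{S14}
$$

Write $R=-i\int_0^\infty e^{iz\tau}U_\tau\,d\tau$ and cut the integral at $\tau_0$. This changes $R$ by at most $e^{-\eta\tau_0}/\eta$ in norm. Each $V$ in Eq. (S14) stands next to an $m_j$, and $\|Vm_1\|_2$, $\|m_2V\|_2$ and $\|m_j\|_2$ are all $O(\sqrt{\ln(1/W)})$. The cut therefore changes Eq. (S14) by at most $Ce^{-\eta\tau_0}\sqrt{\ln(1/W)}$, and the same holds for $(\int dk\,\|\Xi^k\|_{\rm HS}^2)^{1/2}$. Apply Lemma 1 to the truncated expression, let $W\to0$, and then let $\tau_0\to\infty$. This shows that Eq. (S3) holds for Eq. (S14), with error $o(\ln(1/W))$.

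By Eq. (S5), $R^k\to\mathcal G$ strongly at $z$ and at $\bar z$. Using $\mathcal Gw=0$ and $Pm_2=m_1^\dagger$, we obtain

$$
\Xi^k=i\sin2\varphi\,\nabla\theta\,\mathcal L(z)+o(1/\rho).
$$

Integrating as in Step 3 and using Eqs. (S12) and (S13) proves Eq. (13).

*Part (b).* Inversion and the equality of the two Dirac points give $\Sigma_A=\Sigma_C$. The Gaussian symmetry $V\to-V$ gives $\Sigma(-z)=-\Sigma(z)$. Together with $\Sigma_A(\bar z)=\overline{\Sigma_A(z)}$, this makes $Z_A=Z_C$ purely imaginary at $z=i\eta$. Hence $T=1$.

*Part (c).* Equation (8) gives $\int_0^\infty e^{iz\tau}\mathcal K_\tau\,d\tau=i\mathcal L(z)P_D$. Since $\mathcal L(1-P_D)=-|g_1\rangle\langle w|$, we have

$$
\|\mathcal LP_D\|^2_{\rm HS}=2\det\Gamma-\|g_1\|^2,\qquad \int dE\,\|g_1\|^2=\frac\pi\eta .
$$

Parseval's identity and Eq. (S12) now give the equality in Eq. (14).

For the inequality, put $\mu=-{\rm Im}\Sigma_{uu}\ge0$ and $J={\rm Im}Z/|Z|^2=-{\rm Im}\langle u|\mathcal G|u\rangle$. The spectral theorem, with $P_{AA}=s^2$ and $P_{CC}=c^2$, gives $\int\mu\,dE=\pi\Delta^2$ and $\int J\,dE=\pi$. Moreover,

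$$
T\le\frac{({\rm Im}Z)^2}{|Z|^2}=(\eta+\mu)J,\qquad \mu J^2\le J .
$$

By the Cauchy–Schwarz inequality, $\int\mu J\,dE\le\pi\Delta$. Thus $\int T\,dE\le\pi(\eta+\Delta)$.

Finally, let $b(\tau)$ be the Hilbert–Schmidt norm of the integral in Eq. (8), so that $\Phi_1=1+\langle b^2\rangle_D$. Splitting that integral shows that $b(\tau)\le b(\tau')+b(\tau-\tau')$. Squaring and averaging over $\tau'$ gives

$$
b(\tau)^2\le\frac4\tau\int_0^\tau b(\tau')^2\,d\tau'\le\frac{4\mathrm e}{\tau}\int_0^\infty e^{-\tau'/\tau}\,b(\tau')^2\,d\tau' .
$$

Equation (14) with $\eta=1/(2\tau)$, together with $\Phi\le(\max n)\Phi_1$, proves Eq. (15). ∎
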